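\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newcommand{\D}{\Delta_i}
\newcommand{\hIV}{\widehat{IV}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf CONSISTENCY OF THE THRESHOLD ESTIMATOR\\[2pt]
OF INTEGRATED VARIANCE FROM TWO INEQUALITIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Summary}

\medskip\noindent
We give a short proof of Mancini's theorem that the sum of the squared increments
lying below a threshold converges to the integrated variance, in the presence of
jumps of infinite activity. The estimator is enclosed, path by path, between
ordinary realized covariations, up to two negligible errors. For the upper bound
the large jumps are removed. For the lower bound the inequality $z^2\geq 2zx-x^2$
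is applied against the increments of a continuous martingale. No estimate on the
increments of the jump part is needed. The same lines cover every semimartingale
jump component and every square integrable diffusion coefficient, and they remove
the logarithm from the condition on the threshold.

\bigskip\noindent
{\it Key words}: threshold estimator, truncated realized variance, integrated
variance, infinite activity jumps, quadratic covariation.

\section{Introduction}

Let a process $X$ with dynamics
\begin{equation}\label{model}
dX_t=a_t\,dt+\sigma_t\,dW_t+dJ_t,\qquad t\in\,]0,T],
\end{equation}
be observed at times $0=t_0<\dots<t_n=T$ with mesh $h$. Here $W$ is a Brownian
motion and $J$ carries the jumps, which may be finitely many ({\it finite
activity}, FA) or not ({\it infinite activity}, IA). To recover the integrated
variance $IV=\int_0^T\sigma_t^2dt$ from the increments
$\D X=X_{t_i}-X_{t_{i-1}}$, the threshold estimator discards those whose square
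exceeds a level $r(h)$:
\begin{equation}\label{est}
\hIV=\sum_{i=1}^n(\D X)^2\,I_{\{(\D X)^2\leq r(h)\}}.
\end{equation}
The method goes back to Mancini (2001). The main theorem of Mancini (2006,
theorem 4.1) states that $\hIV\to IV$ in probability when $r(h)\to0$,
$h\log\frac1h/r(h)\to0$ and the IA part of $J$ is L\'evy, under some further
conditions recalled in section 2. The purpose of this paper is a simpler proof of
that theorem.

Mancini first shows, by a time change and L\'evy's modulus of continuity, that in
the FA case the threshold eventually detects exactly the intervals containing a
jump. She deduces FA consistency from this. In the IA case she splits the error
into four terms, and controls three of them through a case analysis on the sizes
of the increments of the components of $X$.
Jacod (2008, theorem 2.4) allows It\^o semimartingale jumps, with c\`adl\`ag
$\sigma^2$ and power thresholds. His result is part of a general limit theory for
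functionals of increments, developed further in Jacod and Protter (2012,
section 9.2).
The direct technique which is now usual compares each term of (\ref{est}) with the
squared increment of the continuous part of $X$. After a reduction to bounded
characteristics, an elementary inequality splits the difference into several terms,
which are handled by moment estimates for the continuous part, the small jumps and
the large jumps. A compact instance, which also yields rates, is in Jacod and Reiss
(2014, section 4.2).
Precise conditions on the threshold for mean square consistency in FA models with
independent increments are due to Figueroa-L\'opez and Nisen (2013, 2019). Random
thresholds are studied by Figueroa-L\'opez and Mancini (2019) and by Boniece et
al.\ (2023).

The present proof is simpler in three respects. First, it never asks why an
increment was discarded, so it needs no identification of jumps, no modulus of
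continuity and no preliminary FA result. Second, no probability or moment involving
the jumps or the drift is estimated, and hence no localization is required.
Finally, its only inputs from stochastic calculus are the convergence of
{\it untruncated} realized covariations and the fourth moment bound for a Brownian
integral with bounded integrand.

Half of the argument is familiar. Deleting the jumps above a fixed size is a
standard device, used for instance in the proof of theorem 2.2 of Jacod (2008).
Nor is a two-sided bound new in itself: under Jacod's hypotheses $\hIV$ can be
squeezed between the functionals of his theorems 2.2 and 2.4(i), and Boniece et
al.\ (2023) squeeze their estimator between two oracle estimators. The step we have
not seen elsewhere is the lower bound (\ref{lower}), which takes the place of both
the jump estimates and the law of large numbers for normalized increments.

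Section 2 fixes the model and the notation. Section 3 records a brief proof of
Mancini's identification theorem for FA jumps, which shows where the logarithm is
used. Section 4 contains the proof of the main theorem and does not depend on
section 3. Section 5 sums up.

\section{The framework}

We work on a filtered probability space satisfying the usual conditions and
carrying a standard Brownian motion $W$. In (\ref{model}) the coefficients are
progressively measurable, and a.s.
\[
\int_0^T|a_t|\,dt<\infty,\qquad \int_0^T\sigma_t^2\,dt<\infty,
\]
which only says that the integrals in the model exist. The process $J$ is a
c\`adl\`ag semimartingale whose continuous local martingale part vanishes. Thus $X$
is a semimartingale with continuous local martingale part
$X^c=\int_0^\cdot\sigma_t\,dW_t$. The observation times are deterministic,
$h=\max_i(t_i-t_{i-1})$, and $r=r(h)>0$ is deterministic. Limits are taken along a
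sequence of grids with $h\to0$.

In Mancini (2006), $J=J_1+\tilde J_2$. The first term
$J_{1,t}=\sum_{j=1}^{N_t}\gamma_j$ is driven by a non explosive counting process
$N$, so it has finite variation. The second is the purely discontinuous martingale
formed by the compensated jumps of size at most one of a L\'evy process. Her model
is therefore a special case of ours. Her hypotheses are
\begin{itemize}
\item[1)] $\limsup_{h\to0}\ \max_i|\int_{t_{i-1}}^{t_i}a_s\,ds|\big/
\sqrt{h\log\frac1h}<\infty$ a.s.;
\item[2)] $\limsup_{h\to0}\ \max_i\int_{t_{i-1}}^{t_i}\sigma_s^2\,ds\big/h<\infty$
a.s.;
\item[3)] $r(h)\to0$ and $h\log\frac1h\big/r(h)\to0$;
\end{itemize}
and, for the IA theorem, that $P\{\D N\neq0\}=O(h)$ and that $\tilde J_2$ is
independent of $N$.

\medskip\noindent{\bf Further notations.}
For c\`adl\`ag processes $Y$ and $Z$ we write $\Delta Y_s=Y_s-Y_{s-}$ and
\[
Q(Y,Z)=\sum_{i=1}^n\D Y\,\D Z,\qquad Q(Y)=Q(Y,Y).
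\]
The symbol $o_P(1)$ stands for any sequence tending to zero in probability.

\section{Finite activity jumps}

The following statement is theorem 3.1 of Mancini (2006). It is the starting point
of her consistency proof but plays no part in ours, and we include it for
completeness. The proof is the classical Borel--Cantelli argument for Brownian
increments, applied directly to $X^c$.

\begin{Theorem}\label{ident}
Let $t_i=ih$ with $h=T/n$, let $J=J_1$ with jump sizes $\gamma_j\neq0$ a.s., and
assume 1), 2) and 3). Then a.s., for all large $n$,
\[
I_{\{(\D X)^2\leq r(h)\}}=I_{\{\D N=0\}},\qquad i=1,\dots,n.
\]
\end{Theorem}

\begin{proof}
A continuous local martingale $L$ with $L_0=0$ satisfies, for $x,y>0$,
\[
P\{|L_t|\geq x,\ \langle L\rangle_t\leq y\}\leq 2e^{-x^2/(2y)},
\]
by Markov's inequality for the positive supermartingales
$\exp(\pm\theta L-\theta^2\langle L\rangle/2)$ with $\theta=x/y$. Take
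$x=\sqrt r/2$ and $y=r/(24\log n)$. The probability that some $i$ has both
$|\D X^c|\geq\sqrt r/2$ and $\int_{t_{i-1}}^{t_i}\sigma_s^2ds\leq y$ is then at
most $2n\cdot n^{-3}$, which is summable in $n$. By 2) and 3), a.s.\ the second
condition holds for all $i$ once $n$ is large. Hence a.s.\
$\max_i|\D X^c|<\sqrt r/2$ for large $n$. By 1) and 3) the increments of the drift
eventually obey the same bound, so that $\max_i|\D X-\D J|\leq\sqrt r$.

For large $n$ each interval contains at most one of the finitely many jumps, and
all of them exceed $2\sqrt r$ in absolute value. So $|\D X|\leq\sqrt r$ if
$\D N=0$, and $|\D X|>\sqrt r$ otherwise.
\end{proof}

\section{Infinite activity jumps}

We return to the general framework of section 2, in which $J$ has arbitrary
activity and the observations need not be equally spaced.

\begin{Theorem}\label{main}
If $r(h)\to0$ and $h/r(h)\to0$, then
\[
\sum_{i=1}^n(\D X)^2\,I_{\{(\D X)^2\leq r(h)\}}\ \toP\ \int_0^T\sigma_t^2\,dt .
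\]
\end{Theorem}

Since 3) implies $h/r(h)\to0$, this contains theorem 4.1 and corollary 3.2 of
Mancini (2006). Conditions 1) and 2), the bound on $P\{\D N\neq0\}$ and the
independence assumption are not needed.

We use two textbook facts, neither of which involves a threshold.

\medskip
$\bullet$ For semimartingales $Y$ and $Z$ we have
$\sum_{s\leq T}(\Delta Y_s)^2<\infty$ a.s., and
\begin{equation}\label{qv}
Q(Y,Z)\toP\langle Y^c,Z^c\rangle_T+\sum_{s\leq T}\Delta Y_s\,\Delta Z_s
\end{equation}
(Jacod and Shiryaev, 2003, theorems I.4.47 and I.4.52).

\smallskip
$\bullet$ A continuous local martingale $L$ with $L_0=0$ satisfies
$E[L_t^4]\leq c\,E[\langle L\rangle_t^2]$ with a universal constant $c$ (the
Burkholder--Davis--Gundy inequality; Revuz and Yor, 1999, theorem IV.4.1). In
particular, if $M=\int_0^\cdot H_t\,dW_t$ with $|H|\leq k$, then
\begin{equation}\label{bdg}
E\sum_i(\D M)^4\leq c\,k^4\sum_i(t_i-t_{i-1})^2\leq c\,k^4\,T\,h .
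\end{equation}

\begin{proof}[Proof of the theorem]
Fix an integer $k\geq1$.

\smallskip
{\it Upper bound.} Let $m<\infty$ be the random number of jumps of $X$ on $[0,T]$
larger than $1/k$ in absolute value, and let
$Y_t=X_t-\sum_{s\leq t}\Delta X_s\,I_{\{|\Delta X_s|>1/k\}}$. We have $\D X=\D Y$
for all but at most $m$ indices, and no term of $\hIV$ exceeds $r$. Hence, by
(\ref{qv}) and $r\to0$,
\begin{equation}\label{upper}
\hIV\ \leq\ Q(Y)+m\,r\ \toP\ U_k:=IV+\sum_{s\leq T}(\Delta X_s)^2\,
I_{\{|\Delta X_s|\leq1/k\}} .
\end{equation}

\smallskip
{\it Lower bound.} For all real $z$ and $x$,
\begin{equation}\label{tangent}
z^2\,I_{\{z^2\leq r\}}\ \geq\ 2zx-x^2-2\,r^{-1/4}|z|^{3/2}|x| .
\end{equation}
Indeed, if $z^2\leq r$ this follows from $z^2\geq2zx-x^2$. If $z^2>r$, then
$r^{-1/4}|z|^{3/2}\geq|z|$, so the right hand side is at most zero.

Let $M=\int_0^\cdot\sigma_t\,I_{\{|\sigma_t|\leq k\}}\,dW_t$. Take $z=\D X$ and
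$x=\D M$ in (\ref{tangent}), sum over $i$, and apply H\"older's inequality with
exponents $4/3$ and $4$:
\begin{equation}\label{lower}
\hIV\ \geq\ 2\,Q(X,M)-Q(M)-2\,Q(X)^{3/4}\Big(\frac1r\sum_i(\D M)^4\Big)^{1/4}.
\end{equation}
Since $M$ is continuous, (\ref{qv}) shows that $Q(X,M)$ and $Q(M)$ both converge in
probability to
\[
V_k:=\int_0^T\sigma_t^2\,I_{\{|\sigma_t|\leq k\}}\,dt,
\]
and that $Q(X)$ has a finite limit. By (\ref{bdg}) the quantity in large
parentheses has expectation at most $c\,k^4\,T\,h/r\to0$. Therefore
$\hIV\geq V_k+o_P(1)$.

\smallskip
{\it Conclusion.} As $V_k\leq IV\leq U_k$, the two bounds give, for every $\ep>0$,
\[
\limsup_{h\to0}P\{|\hIV-IV|>2\ep\}\ \leq\ P\{U_k-V_k>\ep\}.
\]
By dominated convergence on each path, $U_k$ and $V_k$ tend a.s.\ to $IV$ as
$k\to\infty$. The right hand side thus tends to zero.
\end{proof}

\noindent{\bf Remarks.}

i) In (\ref{tangent}) the parabola $z^2$ is replaced by its tangent at the
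increment of a continuous martingale. Discarding an increment then costs at most
$2|\D X\,\D M|$ instead of $(\D X)^2$. The small factor $\D M$ makes the total cost
negligible whichever jumps the discarded increments contain, and this is why the
law of $J$ never enters.

\smallskip
ii) The inequalities in (\ref{upper}) and (\ref{lower}) hold path by path, so each
increment may have its own random threshold $r_i>0$, adapted or not. With
$h_i=t_i-t_{i-1}$, it suffices that $\max_ir_i\toP0$ and $\max_i(h_i/r_i)\toP0$.
In (\ref{upper}) replace $m\,r$ by $m\max_ir_i$. In (\ref{lower}) the quantity in
large parentheses becomes
\[
\sum_i\frac{(\D M)^4}{r_i}\ \leq\ \max_i\frac{h_i}{r_i}\cdot
\sum_i\frac{(\D M)^4}{h_i}\ \toP\ 0,
\]
because the last sum has expectation at most $c\,k^4T$. This includes the choice
$r_i=r(h_i)$ which Mancini (2006) considers for unequally spaced observations.

\smallskip
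iii) On equally spaced grids both conditions on $r$ are necessary for consistency
throughout the model. Suppose that $r/h\leq b<\infty$ along a subsequence, and take
$X=W$. Along it $E[\hIV]\leq T\,E[W_1^2I_{\{W_1^2\leq b\}}]<T$, which by Fatou's
lemma excludes $\hIV\toP T$. Suppose instead that $r\geq\delta^2>0$ along a
subsequence, and take $X=\delta N$ with $N$ a Poisson process. Along it
$\hIV\to\delta^2N_T$ a.s., whereas $IV=0$.

\section{Conclusions}

Each of the two conditions on the threshold accounts for one inequality. Because
$r(h)\to0$, finitely many large jumps cannot raise the limit of the estimator.
Because $h/r(h)\to0$, the discarded increments cannot lower the covariation of $X$
with a Brownian integral having a bounded integrand. Together these facts prove
Mancini's consistency theorem for finite and infinite activity at once, with
arbitrary dependence among $a$, $\sigma$, $W$ and $J$, and on arbitrary
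deterministic grids. Rates of convergence and central limit theorems require
further assumptions on the jumps and are not treated here.

\bigskip
{\small
\centerline{\bf References}
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

{\sc Boniece}, B.C., {\sc Figueroa-L\'opez}, J.E., {\sc Han}, Y. (2023).
Data-driven fixed-point tuning for truncated realized variations.
arXiv:2311.00905.

{\sc Figueroa-L\'opez}, J.E., {\sc Mancini}, C. (2019). Optimum thresholding using
mean and conditional mean squared error. {\it Journal of Econometrics} 208,
179--210. arXiv:1708.04339.

{\sc Figueroa-L\'opez}, J.E., {\sc Nisen}, J. (2013). Optimally thresholded
realized power variations for L\'evy jump diffusion models. {\it Stochastic
Processes and their Applications} 123, 2648--2677.

{\sc Figueroa-L\'opez}, J.E., {\sc Nisen}, J. (2019). Second-order properties of
thresholded realized power variations of FJA additive processes. {\it Statistical
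Inference for Stochastic Processes} 22, 431--474.

{\sc Jacod}, J. (2008). Asymptotic properties of realized power variations and
related functionals of semimartingales. {\it Stochastic Processes and their
Applications} 118, 517--559. arXiv:math/0604450.

{\sc Jacod}, J., {\sc Protter}, P. (2012). {\it Discretization of Processes}.
Springer.

{\sc Jacod}, J., {\sc Reiss}, M. (2014). A remark on the rates of convergence for
integrated volatility estimation in the presence of jumps. {\it The Annals of
Statistics} 42, 1131--1144.

{\sc Jacod}, J., {\sc Shiryaev}, A.N. (2003). {\it Limit Theorems for Stochastic
Processes}, 2nd edition. Springer.

{\sc Mancini}, C. (2001). Disentangling the jumps of the diffusion in a geometric
jumping Brownian motion. {\it Giornale dell'Istituto Italiano degli Attuari} 64,
19--47.

{\sc Mancini}, C. (2006). Non parametric threshold estimation for models with
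stochastic diffusion coefficient and jumps. arXiv:math/0607378, whose numbering we
follow. Published version: {\it Scandinavian Journal of Statistics} 36 (2009),
270--296.

{\sc Revuz}, D., {\sc Yor}, M. (1999). {\it Continuous Martingales and Brownian
Motion}, 3rd edition. Springer.
}

\end{document}
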